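# Refined Turaev–Viro invariants by cutting through the chain-mail link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova expressed the spin and cohomological refinements of the Turaev–Viro invariant of the reduced $SU(N,K)$ category as products of two of Blanchet's invariants. We give a short proof that works directly for every handle decomposition and every embedding. The invariance of the refined state sum and its decomposition formula follow as corollaries. The same argument applies to the TQFT operators.

## Introduction

Roberts [R1] wrote the Turaev–Viro invariant $Z(M)$ as the evaluation of a link $R\subset S^3$, the chain-mail link of a handle decomposition of $M$. Spin refinements for $SU(2)$ were studied in [R2] and [B1]. Blanchet [Bl] constructed the reduced $SU(N,K)$ category and its refined surgery invariants $\tau(M,s)$. For this category Beliakova [B] defined a state sum $Z(M,s,h)$, where $h$ is a first cohomology class modulo $d=\gcd(N,K)$. She proved that it is an invariant and that

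$$Z(M,s,h)=\tau(M,s+h)\,\tau(-M,s),\tag{1}$$

$$Z(M)=\sum_{s,h}Z(M,s,h).\tag{2}$$

Earlier proofs of such formulas begin by normalizing the link. Roberts cancels superfluous handles and then reads $R$ as a Kirby diagram of a 4-manifold, the product of a punctured $M$ with an interval. See [BP], [BGM] and [FM] for accounts and extensions, and [CZ] for a recent use of this picture. The proof in [B] first checks invariance under unknotting, reframing, handle slides, births and deaths of handles, and changes of representatives. It then passes to a standardly embedded Heegaard splitting, cuts $S^3$ along surfaces that miss $R$, and follows the structure through the regluing.

We keep Beliakova's idea of cutting along copies of the Heegaard surface, but we cut along the two copies that *contain* $R$. Surgery turns them into spheres, and the three regions of $S^3$ into punctured copies of $S^3$, $-M$ and $M$. The regions stay where they are, so their structures can be read off from linking numbers: they are $s_0$, $s$ and $s+h$. The number of spheres accounts for the normalizing factor of the state sum.

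Thus no normalization is needed. Once $\tau$ is defined, the proof uses no moves between handle decompositions or embeddings, no killing property, no fusion rules and no 4-manifold. The description of surgery along a curve in a surface is standard; see Dean [D, Lemma 2.1]. The diffeomorphism type of $S^3(R)$ and the vanishing of the signature go back to Roberts. We prove all three facts directly.

One statement in [B] needs correction. Equation (1) is the first equality of [B, Theorem 5]. That theorem and the introduction of [B] also give the product $\tau(M,s)\tau(-M,s+h)$. This is the value of the mirror chain-mail link, and we show by an example that it can differ from (1).

In the last section we prove the operator form of (1) for 3-cobordisms.

## 1. Definitions

Manifolds are oriented, and links are framed and oriented. Homology, cohomology and linking numbers are taken modulo $d$, except when we speak of signatures.

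**Colors.** We use the reduced $SU(N,K)$ category with the parameters of [Bl]. In the *spin case* ($d$ even, $N/d$ and $K/d$ odd) put $\kappa=d/2$. In the remaining, *cohomological*, case put $\kappa=0$. The category is $\mathbb Z_d$-graded by the number of boxes $|\lambda|$. Write $\langle\cdot\rangle$ for evaluation in $S^3$, and split the Kirby color by degree:

$$\omega=\eta\sum_\lambda\langle\lambda\rangle\,\lambda=\sum_{i\in\mathbb Z_d}\omega_i,\qquad \eta^{-2}=\sum_\lambda\langle\lambda\rangle^2 .$$

Let $U_n$ be the $n$-framed unknot. We recall two facts from [Bl, §4].

- **(a)** Sliding a strand of degree $k$ over a component colored $\omega_i$, along its orientation, preserves the evaluation if $\omega_i$ is replaced by $\omega_{i-k}$. So does reversing the component, if $\omega_i$ is replaced by $\omega_{-i}$.
- **(b)** $\langle U_{\pm1}(\omega_\kappa)\rangle=\langle U_{\pm1}(\omega)\rangle=\Delta^{\pm1}$ for a number $\Delta\ne0$.

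Sliding a small unknot of degree one over $U_0$ shows that $\langle U_0(\omega_i)\rangle$ does not depend on $i$. These $d$ numbers add up to $\eta^{-1}$, so

$$\langle U_0(\omega_i)\rangle=(d\eta)^{-1}.\tag{3}$$

### 1.1. Spin$^d$ and cohomological structures

A *structure* on a 3-manifold $X$ is a first cohomology class of its oriented frame bundle with value $\kappa$ on the nontrivial loop of a fibre. This is a spin$^d$ structure if $\kappa=d/2$, and an element of $H^1(X)$ if $\kappa=0$. We treat the two cases together.

Structures form an affine space over $H^1(X)$. The unique structure on $S^3$ is denoted $s_0$. A framed knot lifts to the frame bundle by its tangent vector, its framing vector and their cross product. We therefore regard a structure as a function on framed knots. The same function is a structure on $-X$.

A structure extends over a 2-handle exactly when it has value $\kappa$ on the attaching curve, framed by the boundary surface. It always extends over a 3-handle. Both extensions are unique.

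**Blanchet's invariant.** Every structure on the complement of a link $L\subset S^3$ can be written uniquely as

$$s_0+\operatorname{lk}(\,\cdot\,,c),\qquad c=\sum c_iL_i .$$

If it is the restriction of a structure $s$ on the surgered manifold $X=S^3(L)$, set

$$\tau(X,s)=\Delta^{-\sigma(L)}\langle L(\omega_c)\rangle .$$

Here $L_i$ is colored $\omega_{c_i}$, and $\sigma(L)$ is the signature of the linking matrix. Coloring every component by $\omega$ gives the unrefined invariant $\tau(X)$. By [Bl, §4] (see also [BBC]), these numbers do not depend on $L$, and

$$\tau(X)=\sum_s\tau(X,s).\tag{4}$$

**Gluing along spheres.** Let $X,Y$ be closed and connected. As in [BGM] and [FM], form $X\#_kY$ by removing $k$ balls from each and gluing the boundaries. This is the connected sum of $X$, $Y$ and $k-1$ copies of $S^1\times S^2$. It is therefore presented by the split union of a link for $X$, a link for $Y$ and $k-1$ copies of $U_0$. By (3), any structure $\rho$ inducing $s_X$ and $s_Y$ on the two sides satisfies

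$$\tau(X\#_kY,\rho)=(d\eta)^{1-k}\,\tau(X,s_X)\,\tau(Y,s_Y).\tag{5}$$

## 2. Refined state sums

**Definition.** Let $M$ be a closed connected 3-manifold with any handle decomposition, having $d_0$ handles of index 0 and $d_3$ of index 3. Let $H$ be the union of the 0- and 1-handles. The surface $\Sigma=\partial H$ carries the belt circles $m=\{m_i\}$ of the 1-handles and the attaching circles $\varepsilon=\{\varepsilon_j\}$ of the 2-handles. Orient these curves arbitrarily and frame them by $\Sigma$.

Choose a bicollar $\Sigma\times\mathbb R\subset M$ with $H$ below level $0$. For a subset or cycle $z$ in $\Sigma$, let $z[t]$ be its copy at level $t$. Embed $H$, together with the bicollar, in $S^3$ in any orientation-preserving way. The *chain-mail link* is

$$R=m[1]\cup\varepsilon[-1].$$

The surfaces $\Sigma[1]$ and $\Sigma[-1]$ divide $S^3$ into an outer region $A$, a middle region $B=\Sigma\times[-1,1]$ and an inner handlebody $C$. The regions $B$ and $C$ are also subsets of $M$.

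Given a structure $s$ on $M$ and $h\in H^1(M)$, choose $x=\sum x_im_i$ and $y=\sum y_j\varepsilon_j$ such that

- **(i)** $s=s_0+\operatorname{lk}(\,\cdot\,,x[1])$ in the interior of $B\cup C$;
- **(ii)** $y[-1]$ bounds in $C$, and $h=\operatorname{lk}(\,\cdot\,,y[-1])$ in the interior of $C$.

These are the choices made in [B]. Condition (i) says that the $x_i$ are the values on the 1-handles of a cocycle representing $s|_H-s_0$. Condition (ii) says that $y$ is a cellular 2-cycle Poincaré dual to $h$. Indeed, a curve in $C$ meets this 2-cycle only in the part lying in $C$, which is a chain spanning $y[-1]$. Condition (ii) also fixes the sign of the duality. Put

$$Z(M,s,h)=(d\eta)^{d_0+d_3-2}\langle R(\omega_x,\omega_y)\rangle,\qquad Z(M)=\eta^{d_0+d_3-2}\langle R(\omega,\dots,\omega)\rangle .$$

We do not assume that these numbers are independent of the choices. The second is Roberts' form of the Turaev–Viro invariant; its expansion in $6j$-symbols will not be needed.

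Let $r(p,t)=(p,-t)$ be the reflection of the bicollar.

**Lemma 1.** *There is an orientation-preserving diffeomorphism*

$$S^3(R)\;\cong\;S^3\ \#_{d_0}\ (-M)\ \#_{d_3}\ M .$$

*Away from $R$, it maps $A$ to $S^3$ by inclusion, $B$ to $-M$ by $r$, and $C$ to $M$ by inclusion.*

**Proof:** Consider surgery on a curve that lies in a surface and is framed by it. The surface meets the boundary of a tubular neighborhood of the curve in two longitudes. These bound meridian discs of the new solid torus, which cut it into two copies of $D^2\times I$. So the surgery compresses the surface along the curve and attaches one 2-handle along the curve to each side.

Apply this to all components of $R$. Compressing $\Sigma[1]$ along $m[1]$ gives $d_0$ spheres, and compressing $\Sigma[-1]$ along $\varepsilon[-1]$ gives $d_3$ spheres. They separate the following three pieces.

- The region $A$ receives 2-handles along $m[1]$. These are the 1-handles of the handlebody $B\cup C$, seen from outside. The result is $S^3$ without the 0-handles.
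- The region $B$ receives 2-handles along $m[1]$ and $\varepsilon[-1]$. After applying $r$, the former are attached below and the latter above. The result is $M$ without its 0- and 3-handles, and $r$ reverses the orientation.
- The region $C$ receives 2-handles along $\varepsilon[-1]$. The result is $M$ without its 3-handles. $\square$

**Lemma 2.** $\sigma(R)=0$.

**Proof:** Write a real combination of components of $R$ as $p+q$, with $p$ at level $1$ and $q$ at level $-1$. Let $V$ be the subspace where $q$ bounds in $C$. The linking number of two cycles in one level is computed by pushing one of them upwards. For $p+q\in V$, both $p$ and $q$ bound below their own levels, so the linking form vanishes on $V$.

Conversely, suppose $p+q$ is orthogonal to every $m_i[1]$. Then $q$ passes algebraically zero times through each 1-handle, so $p+q\in V$. Hence $V=V^\perp$, and the signature is zero. $\square$

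## 3. Relation with Blanchet's invariants

**Theorem 3.** *In both the spin and the cohomological case, and for all choices made in Section 2,*

$$Z(M,s,h)=\tau(M,s+h)\,\tau(-M,s).$$

**Proof:** The grading $(x,y)$ corresponds to the structure

$$\rho=s_0+\operatorname{lk}(\,\cdot\,,x[1])+\operatorname{lk}(\,\cdot\,,y[-1])$$

on $S^3-R$. The cycle $x[1]$ bounds in $B\cup C$, and $y[-1]$ bounds in $C$. By (i) and (ii), in the interiors of the three regions we have

$$\rho|_A=s_0,\qquad \rho|_B=s,\qquad \rho|_C=s+h .$$

Moreover $r^*s=s$ on $B$, because $r$ fixes the surface-framed curves in $\Sigma[0]$, and these generate $H_1(B)$.

Thus on each region $\rho$ is the restriction of a structure on the corresponding summand in Lemma 1. In particular it extends over the 2-handles that make up the surgery tori, and hence over $S^3(R)$. By uniqueness of extensions, it induces $s_0$, $s$ and $s+h$ on the summands. Lemma 2 and two applications of (5) give

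$$\langle R(\omega_x,\omega_y)\rangle=\tau(S^3(R),\rho)=(d\eta)^{2-d_0-d_3}\,\tau(S^3,s_0)\,\tau(-M,s)\,\tau(M,s+h).$$

Finally, $\tau(S^3,s_0)=1$. $\square$

**Corollary 4** ([B, Theorems 2 and 4]). *The number $Z(M,s,h)$ is an invariant of $(M,s,h)$, and $Z(M)=\sum_{s,h}Z(M,s,h)$.*

**Proof:** The right-hand side of Theorem 3 involves none of the choices.

The proof of that theorem also applies to the trivial grading, for which $d$ is replaced by $1$ and $\omega_0=\omega$. It then gives $Z(M)=\tau(M)\tau(-M)$. Expand both factors by (4), and note that $(s+h,s)$ runs once through all pairs of structures. $\square$

**Remark.** Theorem 3 applied to $-M$, whose chain-mail link is the mirror image of $R$, gives

$$\tau(M,s)\,\tau(-M,s+h)=Z(-M,s,h)=Z(M,s+h,-h).$$

In [B] this is identified with $Z(M,s,h)$, but the two can differ.

Take $N=K=2$ and $\eta=1/2$. The two colors of degree $0$ have dimension $1$ and twists $1$ and $-1$. The color of degree $1$ has squared dimension $2$, and its twist $\theta$ is a primitive 16th root of unity. Hence

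$$\Delta=\theta,\qquad \langle U_{\pm2}(\omega_0)\rangle=1,\qquad \langle U_{\pm2}(\omega_1)\rangle=\theta^{\pm2}.$$

Let $M=S^3(U_2)$, and let $s$ and $s+h$ correspond to $c=0$ and $c=1$. Then $\tau(\pm M,s)=\theta^{\mp1}$ and $\tau(\pm M,s+h)=\theta^{\pm1}$. Therefore $Z(M,s,h)=\theta^2$, whereas $Z(-M,s,h)=\theta^{-2}\neq\theta^2$.

## 4. Refined TQFT operators

The operators of [B, §4] are built from invariants of graphs in closed manifolds, so we first add graphs to Theorem 3.

**Graphs.** The degrees of the colors of a ribbon graph $\Gamma\subset X$ form a 1-cycle $|\Gamma|$. Call a structure on $X-\Gamma$ *compatible* with $\Gamma$ if its value on the $0$-framed positive meridian of each edge is $\kappa$ plus the degree of that edge. The difference of two compatible structures vanishes on meridians, so it comes from $H^1(X)$.

For $X=S^3(L)$, a compatible structure $s$ restricts to $s_0+\operatorname{lk}(\,\cdot\,,c+|\Gamma|)$ for a unique $c=\sum c_iL_i$. Put

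$$\tau(X,\Gamma,s)=\Delta^{-\sigma(L)}\langle L(\omega_c)\cup\Gamma\rangle .$$

This is well defined for the same reason as Blanchet's invariant. By Kirby's theorem for manifolds containing graphs ([RT], [T, Ch. II]), two presentations differ by isotopies, reversals of components, stabilizations, and slides of components or edges over components of $L$. Reversing $L_i$ changes the sign of $c_i$. A stabilizing unknot has degree $\kappa$. Sliding a strand of degree $k$ over $L_i$ lowers $c_i$ by $k$. So (a) and (b) give invariance. Formula (5) holds with graphs, by the same proof.

**The state sum with graphs.** In the setting of Section 2, let $G$ be a ribbon graph lying in $\Sigma$. Let $e,f$ be two colorings of $G$, with degree cycles $|e|,|f|$. Let $s$ and $s'=s+h$ be structures on $M-G$, with $s'$ compatible with $G_e\subset M$ and $s$ compatible with $G_f\subset -M$.

For a structure $u$, write $u[t]$ for the function $\gamma\mapsto u(\gamma[t])$ on surface-framed curves in $\Sigma$. For $s_0$ we omit the level. For a cycle $z$ in $\Sigma$, let $z^*\in H^1(\Sigma)$ be its dual class, with the sign given by

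$$z^*(\gamma)=\operatorname{lk}(\gamma[-1],z)-\operatorname{lk}(\gamma[1],z).$$

So $\operatorname{lk}(\,\cdot\,,z[t])$ jumps by $z^*$ as one descends through level $t$. Choose $x=\sum x_im_i$ and $y=\sum y_j\varepsilon_j$ with

$$x^*=s[-1]-s_0,\qquad y^*=s'[1]-s[1].\tag{6}$$

This is possible because the right-hand sides extend over the lower and the upper handlebody of $M$, respectively. The first cohomology groups of these handlebodies are spanned by the duals of the discs bounded by the $m_i$ and the $\varepsilon_j$.

In the language of [B], $x$ is a cocycle for $s-s_0$ on the handlebody under $G$, and $y$ gives the multiplicities of the 2-handles in a relative 2-cycle dual to $h$. For empty $G$, conditions (6) are (i) and (ii).

**Theorem 5.** *For all such choices,*

$$(d\eta)^{d_0+d_3-2}\,\big\langle R(\omega_x,\omega_y)\cup G_f[0]\cup G_e[-2]\big\rangle=\tau(M,G_e,s')\;\tau(-M,G_f,s).\tag{7}$$

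**Proof:** On the bicollar, $s'$ and $s_0+\operatorname{lk}(\,\cdot\,,|e|)$ are both compatible with $G_e$, so they differ by a class from $H^1(\Sigma)$. Hence $s'[-1]=s'[1]+|e|^*$. The same argument for $r^*s$ gives $s[1]=s[-1]+|f|^*$. Together with (6), this gives the chain

$$s_0\ \xrightarrow{\,+x^*\,}\ s[-1]\ \xrightarrow{\,+|f|^*\,}\ s[1]\ \xrightarrow{\,+y^*\,}\ s'[1]\ \xrightarrow{\,+|e|^*\,}\ s'[-1].\tag{8}$$

The two ends of (8) extend over the lower handlebody, so they agree on every $m_i$. Therefore $x+|f|+y+|e|$ has zero intersection with each $m_i$, and so it bounds in $H$. It follows that

$$\rho=s_0+\operatorname{lk}\big(\,\cdot\,,\;x[1]+|f|[0]+y[-1]+|e|[-2]\big)$$

equals $s_0$ on $A$. As we descend from $A$, it runs through the values (8). In particular $\rho[1/2]=s[-1]$ and $\rho[-3/2]=s'[1]$.

In Lemma 1, the map $r$ takes $G_f[0]\subset B$ to $G_f\subset-M$. After an isotopy raising the top part of $C$ by two levels, the inclusion $C\subset M$ takes $G_e[-2]$ to $G_e$. On $B$ and on $C$, the structure $\rho$ and the pull-back of $s$, respectively $s'$, are compatible with the same graph and agree on a level surface. A level surface carries all of $H_1(B)$, respectively $H_1(C)$, so they coincide.

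As in Theorem 3, $\rho$ therefore extends over the surgery tori and induces $s_0$, $s$ and $s'$ on the three summands. Lemma 2 and (5) give (7). $\square$

**Cobordisms.** In [B, §4], a 3-cobordism $W$ with parametrized boundary is closed up by handlebodies to a pair $(M,G)$. The graph $G$ consists of spines of the handlebodies and trees joining them. The cobordism $-W$ closes up to $(-M,G)$, with the incoming and outgoing boundaries exchanged.

A relative structure on $W$ with given boundary values is recorded by a class $\dot s\in H^1(W,\partial W)$, and determines a structure $s$ on $M-G$. The coordinates of the refined Reshetikhin–Turaev operator are indexed by the special colorings $e$ of $G$, with which $s$ is compatible. They are

$$\tau_e(W,\dot s)=\eta^{-\chi(\partial_+W)/2}\sqrt{\langle e\rangle}\;u_e(\dot s)\;\tau(M,G_e,s).$$

Here $\langle e\rangle$ is a product of quantum dimensions and $u_e$ is a character of $H^1(W,\partial W)$. The coordinate $Z_{ef}(W,\dot s,\dot h)$ of the refined Turaev–Viro operator is defined as the left-hand side of (7) multiplied by

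$$\eta^{-\chi(\partial W)/2}\sqrt{\langle e\rangle}\sqrt{\langle f\rangle}\;u_f(\dot s)\,u_e(\dot s)\,u_e(\dot h).\tag{9}$$

**Corollary 6** ([B, Theorems 9 and 10]). *The operator $Z(W,\dot s,\dot h)$ is an invariant of the cobordism with its structures and parametrization, and*

$$Z(W,\dot s,\dot h)=\tau(-W,\dot s)\otimes\tau(W,\dot s+\dot h).$$

**Proof:** We have $\chi(\partial W)=\chi(\partial_-W)+\chi(\partial_+W)$ and $u_e(\dot s)u_e(\dot h)=u_e(\dot s+\dot h)$. So (9) is the product of the scalar factors in $\tau_f(-W,\dot s)$ and $\tau_e(W,\dot s+\dot h)$. Theorem 5 gives the formula, and the formula gives invariance. $\square$
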